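\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[DIV=12]{typearea}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\mathsf h}
\newcommand{\Sw}{\mathsf S}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[$q$-Demazure products: arbitrary words and all parameters]{Permutons from $q$-Demazure products:\\ arbitrary words and all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
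We prove that the $q$-Demazure product of a random subword of \emph{any} word in the simple transpositions of $S_n$ has a sub-Poissonian height function. It therefore lies within $O(\sqrt{\log n/n})$ of a deterministic permuton, uniformly in the word, the retention probabilities and $q\in[0,1]$. This rate is optimal. For the staircase word we identify the permuton, to the same accuracy, for all $(p,q)\in[0,1]^2$, and we classify the limits along arbitrary sequences $(p_n,q_n)$. Tikhonov's limit for fixed parameters, the Grothendieck permuton with parameter $p'=\frac{p(1-q)}{1-qp}$, persists when $n(1-qp)\to\infty$. When $n(1-qp)$ stays bounded, an explicit two-parameter family appears instead. At $q=1$ this confirms a prediction of Morales, Panova, Petrov and Yeliussizov. Finally, we show that the substitution $p\mapsto p'$ fails for some other reduced words of the longest element.
\end{abstract}

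\maketitle

\section{Introduction}

\subsection{Overview}

Let $s_1,\dots,s_{n-1}$ be the simple transpositions of $S_n$, where $n\ge2$. We study the following random permutation.

\begin{definition}[$q$-Demazure product of a random subword]\label{def:model}
Take a word $s_{i_1}\cdots s_{i_m}$, not necessarily reduced, and numbers $p_1,\dots,p_m,q\in[0,1]$. Start from the identity. At step $t=1,\dots,m$, exchange the entries in positions $i_t$ and $i_t+1$ with probability $p_t$ if they are in increasing order, and with probability $qp_t$ otherwise. Call the result $\sigma$. If all $p_t$ equal $p$, we say that the parameters are $(p,q)$.
\end{definition}

Thus letter $t$ is retained with probability $p_t$, and a retained letter that would decrease the length acts with probability $q$. The values $q=0$ and $q=1$ give the Demazure product and the group product of the retained letters. Letting the letters act on values instead of positions replaces $\sigma$ by $\sigma^{-1}$.

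Morales, Panova, Petrov and Yeliussizov \cite{MPPY} introduced this model for the \emph{staircase word}
\begin{equation}\label{eq:stair}
s_{n-1}(s_{n-2}s_{n-1})\cdots(s_1s_2\cdots s_{n-1}),
\end{equation}
a reduced word of the longest element $w_0$. At $q=0$ they proved convergence to the \emph{Grothendieck permuton} $\mu^G_p$, and Defant \cite{Def25} extended this to words coming from order-convex shapes. At $q=1$ and fixed $p<1$ the limit is the identity permuton \cite{MPPY}, and the expected number of inversions was found in \cite{Def24}. For fixed $p,q\in(0,1)$, Tikhonov \cite{Tik} proved \cite[Conjecture~1.13]{MPPY} by showing that the staircase converges to $\mu^G_{p'}$, where
\[
p'=\frac{p(1-q)}{1-qp}.
\]

We answer three questions raised by Tikhonov's theorem. Is $\sigma$ asymptotically deterministic for every word? What happens to the staircase when $p$ and $q$ depend on $n$? Does the substitution $p\mapsto p'$ work for every reduced word of $w_0$? The second question includes the prediction in \cite[Section~1.6]{MPPY} that nontrivial permutons appear at $q=1$ when $p\to1$.

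\subsection{Results}

A \emph{permuton} is a probability measure on $[0,1]^2$ with uniform marginals \cite{HKMRS}. The permuton $\mu_\sigma$ spreads mass $1/n$ uniformly over each cell $(i,\sigma(i))$ of the $n\times n$ grid.

\begin{definition}[Height functions]
For $\sigma\in S_n$ and integers $0\le X,Y\le n$, and for a permuton $\mu$, put
\[
H(X,Y)=\#\{i>Y:\sigma(i)\le X\},\qquad h_\mu(x,y)=\mu\bigl([y,1]\times[0,x]\bigr).
\]
The distance $d(\mu,\nu)=\sup|h_\mu-h_\nu|$ metrizes weak convergence of permutons.
\end{definition}

Throughout, $C$ denotes absolute constants, $[k]_q=(1-q^k)/(1-q)$ with $[k]_1=k$, and
\[
\delta_n=\sqrt{\frac{\log n}{n}}.
\]
Consider also a single particle on $\{1,\dots,n\}$ which, at step $t$, moves from $i_t$ to $i_t+1$ with probability $p_t$, and from $i_t+1$ to $i_t$ with probability $qp_t$. Let $\pi_j(Y)$ be the probability that this particle, started at $j$, ends at a position greater than $Y$.

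\begin{theorem}[Arbitrary words]\label{thm:words}
The following hold for every word and all $p_1,\dots,p_m,q\in[0,1]$. Write $H=H(X,Y)$.
\begin{enumerate}[\upshape(i)]
\item For all $z>0$,
\[
\E z^{H}\le \exp\bigl((z-1)\,\E H\bigr).
\]
In particular, $\Var H\le \E H$.
\item The deterministic permuton $\bar\mu=\E\mu_\sigma$ satisfies
\[
\E\, d(\mu_\sigma,\bar\mu)\le4\delta_n,\qquad \PP\bigl(d(\mu_\sigma,\bar\mu)\ge s\bigr)\le 2n^2e^{-ns^2/4}\quad(s\ge0).
\]
\item For $q>0$, define the real number $\widehat H$ by $[\widehat H]_q=\sum_{j=1}^Xq^{X-j}\pi_j(Y)$. Then
\[
\widehat H\le \E H\le\frac{\log(1/q)}{1-q}\,\widehat H ,
\]
where the ratio is read as $1$ at $q=1$.
\end{enumerate}
\end{theorem}

Hence, along any sequence of words and parameters with $n\to\infty$, every subsequential limit of $\mu_\sigma$ is deterministic. If $q\to1$, at any speed, the limit is computed by a single particle. The bound in (i) and the order $\delta_n$ in (ii) are optimal; see Section~\ref{sub:sharp}.

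For the staircase we need two families of permutons. The Grothendieck permuton $\mu_r^G$, $r\in[0,1]$, has height function $\min\{g_r(x,y),1-y\}$, where
\begin{equation}\label{eq:g}
g_r(x,y)=\sup_{0\le\rho<1}\Bigl\{\rho x-\frac{(1-r)\rho}{1-r\rho}\,y\Bigr\}
=\begin{cases}
0,&x\le(1-r)y,\\
x-y,&y\le(1-r)x,\\
\bigl(\sqrt x-\sqrt{(1-r)y}\bigr)^2/r,&\text{otherwise.}
\end{cases}
\end{equation}
Let $N_a,N'_b$ denote independent Poisson variables with means $a,b$. For $\alpha,\gamma\ge0$ put $\beta=\alpha+\gamma$ and
\begin{equation}\label{eq:u}
u(x,y)=\int_0^xe^{-\gamma(x-s)}\,\PP\bigl(N_{\alpha y}\le N'_{\beta s}\bigr)\,ds .
\end{equation}
Define $h_{\alpha,\gamma}$ on $[0,1]^2$ by
\begin{equation}\label{eq:h}
\frac{1-e^{-\gamma h_{\alpha,\gamma}(x,y)}}{\gamma}=u(x,y)-e^{-\gamma(1-y)}\,u\bigl((x+y-1)_+,1\bigr),
\end{equation}
where the left side means $h_{\alpha,0}(x,y)$ if $\gamma=0$. We will show that $h_{\alpha,\gamma}$ is the height function of a permuton, which we denote by $\nu_{\alpha,\gamma}$.

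\begin{theorem}[The staircase with arbitrary parameters]\label{thm:stair}
Let $\sigma$ come from the word \eqref{eq:stair} with parameters $(p,q)\in[0,1]^2$. Put
\begin{equation}\label{eq:abc}
\alpha=nq(1-p),\qquad\gamma=n(1-q),\qquad\beta=\alpha+\gamma=n(1-qp).
\end{equation}
\begin{enumerate}[\upshape(i)]
\item We have $\E\,d(\mu_\sigma,\nu_{\alpha,\gamma})\le C(\delta_n+1-q)$.
\item If $\beta>0$, then
\[
\E\,d(\mu_\sigma,\mu^G_{p'})\le C\Bigl(\delta_n+\frac{\log(2+\beta)}{\gamma+\sqrt\beta}\Bigr).
\]
\item Let the parameters depend on $n$. If $(\alpha_n,\gamma_n)$ has a finite limit $(\alpha,\gamma)$, then $\mu_{\sigma_n}\to\nu_{\alpha,\gamma}$. If $\beta_n\to\infty$ and $p_n'\to r$, then $\mu_{\sigma_n}\to\mu_r^G$. Both convergences are almost sure under any coupling, and no other limits occur. The permutons $\nu_{\alpha,\gamma}$ with $\alpha>0$ and $\mu^G_r$ with $r\in[0,1]$ are pairwise distinct, while $\nu_{0,\gamma}=\mu^G_1$.
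\end{enumerate}
\end{theorem}

The bound in (i) is $O(\delta_n)$ when $1-q\le\delta_n$, and the bound in (ii) is $O(\delta_n)$ when $1-q\ge\delta_n$. So the whole parameter square is covered at rate $\delta_n$. For fixed $p,q\in(0,1)$ we recover the theorem of \cite{Tik}, with a rate. Part (iii) gives its exact range of validity: if $p_n'\to r<1$, then
\[
\mu_{\sigma_n}\to\mu^G_r\qquad\text{if and only if}\qquad n(1-q_np_n)\to\infty .
\]
The case $q=1$, $n(1-p_n)\to\alpha\in(0,\infty)$ confirms the prediction of \cite{MPPY}.

The answer to the third question is negative.

\begin{theorem}[Other reduced words]\label{thm:fail}
For all $p,q\in(0,1)$ there are $c>0$ and a sequence of reduced words of $w_0\in S_n$ with the following property. If $\sigma_n$ and $\sigma_n'$ come from the $n$-th word with parameters $(p,q)$ and $(p',0)$, respectively, then $\PP\bigl(d(\mu_{\sigma_n},\mu_{\sigma'_n})\ge c\bigr)\to1$.
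\end{theorem}

We leave two points open. For a general word and fixed $q<1$, we have no explicit asymptotic formula for $\bar\mu$. For the staircase, the uniform exponent $1/2$ is optimal (Remark~\ref{rem:var}), but we do not know whether the logarithm is needed.

\subsection{Strategy of proof}

In Section~\ref{sec:model} we pass to an exclusion process, for which $\E q^H$ evolves linearly. This is the one-particle case of Sch\"utz's duality \cite{Sch}, in the form of the four-point relation of Borodin and Gorin \cite{BG}.

Section~\ref{sec:conc} proves Theorem~\ref{thm:words}. At $q=1$, part (i) also follows from the strong Rayleigh property of Borcea, Br\"and\'en and Liggett \cite{BBL}. For general $q$ we use the entropy method, and we reach the differential inequality that Boucheron, Lugosi and Massart \cite{BLM} obtained for self-bounding functions. We track the effect of deleting one particle. As in the couplings of Bal\'azs and Sepp\"al\"ainen \cite{BS}, the label of the deleted particle performs a biased walk. The difficulties are that the word may be arbitrarily long and that a single update is not monotone when $p+qp>1$; see \cite{DH}. Both are handled by a convex function on a Klee--Minty cube \cite{KM}, constructed in Lemma~\ref{lem:potential}.

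In Section~\ref{sec:quad} we estimate the stochastic six-vertex model on the quadrant, uniformly in $(p,q)$. Its limit shape is due to Borodin, Corwin and Gorin \cite{BCG} for fixed parameters. For turning probabilities of order $1/n$, Borodin and Gorin \cite{BG} described it by the telegraph equation. We obtain that equation exactly, by Poissonization, and we transfer estimates between different values of $q$ by an identity of Borodin \cite{Bor}.

Section~\ref{sec:main} compares the staircase with the quadrant. The upper comparison is the one used in \cite{Tik}. In place of the cylinder used there for the lower comparison, we prove an exact reflection formula. Theorem~\ref{thm:fail} is proved in Section~\ref{sec:other}.

\section{From permutations to particle systems}\label{sec:model}

\subsection{The exclusion process}

Fix $X$. Record the entries that are at most $X$ as particles, written $1$, and the other entries as holes, written $0$. The resulting configuration is a Markov chain started from $1^X0^{n-X}$. Step $t$ applies a \emph{gate} to positions $i_t,i_t+1$:
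\begin{equation}\label{eq:gate}
10\to01\ \text{ with probability }p_t,\qquad 01\to10\ \text{ with probability }qp_t .
\end{equation}
We identify a configuration $\eta$ with its set of particles and put $\hh_\eta(i)=\#\{x\in\eta:x>i\}$. Then $H(X,Y)=\hh_\eta(Y)$ for the final configuration. Two nested configurations come from two thresholds of one permutation, so they can be coupled to stay nested.

At $q=0$, a retained letter $s_i$ acts by
\begin{equation}\label{eq:zero}
\hh(i)\longmapsto\min\{\hh(i-1),\,\hh(i+1)+1\}.
\end{equation}
This is the largest value that the neighboring heights allow.

\begin{lemma}[cf.\ \cite{Sch,BG}]\label{lem:dual}
Let $q>0$, and let $\hh'$ be obtained from $\hh$ by a gate at $i,i+1$ with parameter $p$. Then
\begin{equation}\label{eq:four}
\E[\hh'(i)]_q=p\,[\hh(i-1)]_q+qp\,[\hh(i+1)]_q+(1-p-qp)\,[\hh(i)]_q .
\end{equation}
Consequently, for every word,
\begin{equation}\label{eq:dual}
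\E[H(X,Y)]_q=\sum_{j=1}^Xq^{X-j}\pi_j(Y).
\end{equation}
\end{lemma}

\begin{proof}
Put $k=\hh(i)$ and subtract $[k]_q$ from both sides of \eqref{eq:four}. For the patterns $00,10,01,11$, both sides become $0$, $pq^k$, $-pq^k$, $0$, respectively. So the vector $(\E[\hh(i)]_q)_{0\le i\le n}$ evolves by a linear map that does not depend on the initial configuration. Our initial vector is $[(X-i)_+]_q=\sum_{j\le X}q^{X-j}\mathbf 1_{j>i}$, and $\mathbf 1_{j>i}$ is the initial vector of a single particle at $j$.
\end{proof}

\subsection{The staircase and the quadrant}\label{sub:sweep}

For a string $\eta\in\{0,1\}^L$, define its \emph{sweep} $\Sw\eta\in\{0,1\}^{L+1}$ by prepending a $1$ and then applying the gates of $s_1,\dots,s_L$ in order. The bracketed groups in \eqref{eq:stair} are successive passes over longer and longer final segments of positions. Hence, for the staircase,
\[
H(X,Y)=\hh_\eta(Y)\qquad\text{with }\eta=\Sw^X(0^{n-X}).
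\]
Define likewise
\[
Q(V,Y)=\hh_\eta(Y)\qquad\text{with }\eta=\Sw^V(0^L),\quad L\ge Y .
\]
The first $Y$ entries of the string evolve autonomously, so the law of $Q(V,Y)$ does not depend on $L$.

Each sweep is one row of the stochastic six-vertex model, and $Q$ is the height function of that model on the quadrant with step data. Thus $Q(V,Y)$ counts the paths that leave a rectangle with $V$ rows and $Y$ columns through its right side. In this realization $Q$ is $1$-Lipschitz in each variable, $Q(V,0)=V$ and $Q(0,Y)=0$. Since $Q(V,Y)$ is also a height of a larger staircase, Theorem~\ref{thm:words} will apply to it.

\section{Concentration for an arbitrary word}\label{sec:conc}

\subsection{A convex function on a deformed cube}

Fix $q\in(0,1]$, $N\ge1$ and $c>-1$. On $[0,1]$ put
\[
\phi(s)=cs-\log(1+cs),\qquad\text{so that}\quad\phi\ge0,\quad\phi'(s)=\frac{c^2s}{1+cs}\ge0,\quad\phi''(s)=\frac{c^2}{(1+cs)^2}.
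\]
For $1\le k<N$, let $T_k$ be the linear map of $\mathbb R^N$ that acts by
\[
(a_k,a_{k+1})\longmapsto\bigl((1-q)a_k+qa_{k+1},\ a_k\bigr)
\]
and fixes the other coordinates. It satisfies $T_k^2=(1-q)T_k+q$.

\begin{lemma}\label{lem:potential}
There are a convex set $\mathcal K\subset[0,1]^N$ and a function $\Phi:\mathcal K\to[0,\infty)$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item Every nondecreasing $a\in[0,1]^N$ lies in $\mathcal K$ and has $\Phi(a)=\sum_j\phi(a_j)$.
\item For each $k$, the function $\Phi(a)-\phi(a_k)$ is convex. In particular, $\Phi$ is convex.
\item For each $k<N$ and $a\in\mathcal K$, we have $T_ka\in\mathcal K$ and $\Phi(T_ka)\le\Phi(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $A:[0,1]^N\to[0,1]^N$ by
\begin{equation}\label{eq:A}
A_k(b)=\int_0^{b_k}q^{\#\{j>k\,:\,b_j\le s\}}\,ds=\E\min_{j\in J_k}b_j .
\end{equation}
Here the random set $J_k\subset\{k,\dots,N\}$ contains $k$, and contains each $j>k$ independently with probability $1-q$.

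Given $b_{k+1},\dots,b_N$, the map $b_k\mapsto A_k(b)$ is an increasing bijection from $[0,1]$ onto $[0,I_k]$, where $I_k$ is the same integral taken up to $1$. We have $I_N=1$ and $I_{k-1}=qI_k+(1-q)A_k$. So $I_k$ is an affine function of $A_{k+1},\dots,A_N$. It follows that $A$ is a homeomorphism of the cube onto the convex polytope
\[
\mathcal K=\{a:\ 0\le a_k\le I_k(a_{k+1},\dots,a_N)\text{ for all }k\}.
\]
Define
\[
\Phi(A(b))=\sum_{j=1}^N\phi(b_j).
\]
If $b$ is nondecreasing, then $A(b)=b$. This proves (a).

\emph{Proof of \textup{(b)}.} Cut the cube into $N!$ simplices according to the order of the coordinates. By \eqref{eq:A}, on each simplex $A(b)=Mb$ for a stochastic matrix $M$, which is invertible because $A$ is injective. The points of the cube satisfying two or more equalities $b_i=b_j$ form a set of codimension two, and so does its image. By continuity, it suffices to prove convexity along generic segments of $\mathcal K$. Along such a segment, $b=A^{-1}(a)$ is piecewise linear with finitely many break points, and exactly one equality $b_i=b_j$ holds at each of them. Dots will denote derivatives along the segment.

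Between break points,
\[
\frac{\dot a_k}{1+ca_k}=\sum_j\frac{M_{kj}(1+cb_j)}{1+ca_k}\cdot\frac{\dot b_j}{1+cb_j},
\]
and the coefficients are nonnegative and sum to one. Hence the second derivative of $\Phi(a)-\phi(a_k)$ is
\[
c^2\sum_j\Bigl(\frac{\dot b_j}{1+cb_j}\Bigr)^2-c^2\Bigl(\frac{\dot a_k}{1+ca_k}\Bigr)^2\ge0 .
\]

Now take a break point with $b_i=b_j$, where $i<j$. Let $\hat b$ be the vector $b$ with its $i$-th coordinate replaced by
\[
\hat b_i=qb_i+(1-q)\min(b_i,b_j).
\]
We claim that near the break point every $A_l(b)$ is a linear function of $\hat b$. For $l>i$ this holds because $b_i$ does not occur in $A_l$ and the other coordinates are distinct. For $l\le i$, condition on $J_l\setminus\{i,j\}$, and let $b_*$ be the smallest coordinate indexed by this set, or $+\infty$ if the set is empty. If $b_*<b_i$, the minimum in \eqref{eq:A} equals $b_*$. Otherwise its conditional expectation is $\hat b_i$ for $l=i$, and for $l<i$ it is
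\[
q^2b_*+q(1-q)(b_i+b_j)+(1-q)^2\min(b_i,b_j)=q^2b_*+(1-q)(\hat b_i+qb_j).
\]
This proves the claim.

The linear map $\hat b\mapsto A(b)$ is invertible, since $\hat b=b$ on the side $b_i\le b_j$. So $\hat b$ is linear in $a$ near the break point. Therefore each $b_l$ with $l\ne i$ is linear in $a$ there, while
\[
b_i=\hat b_i+(q^{-1}-1)(\hat b_i-b_j)_+
\]
is convex in $a$. Since $\phi'\ge0$, the derivative of $\Phi$ can only jump upward. The function $\phi(a_k)$ is smooth, and (b) follows.

\emph{Proof of \textup{(c)}.} Let $b'$ be $b$ with coordinates $k$ and $k+1$ exchanged, and put $a=A(b)$, $a'=A(b')$. Then $\Phi(a')=\Phi(a)$, and $a'_l=a_l$ for $l\notin\{k,k+1\}$.

Suppose that $b_k\le b_{k+1}$, and let $F(v)=\int_0^vq^{\#\{j>k+1:\,b_j\le s\}}ds$. Then
\[
(a_k,a_{k+1})=\bigl(F(b_k),F(b_{k+1})\bigr),\qquad(a'_k,a'_{k+1})=\bigl((1-q)F(b_k)+qF(b_{k+1}),\,F(b_k)\bigr).
\]
So $T_ka=a'$, and (c) holds. If $b_k>b_{k+1}$, the same computation gives $a=T_ka'$. Then $T_ka=T_k^2a'=(1-q)a+qa'$, and (c) follows from the convexity of $\mathcal K$ and $\Phi$.
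\end{proof}

\subsection{The entropy estimate}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
(i) Both sides are continuous in $q$, so assume $q>0$. Assume also $X\ge1$, and fix $\lambda\ne0$. We use Lemma~\ref{lem:potential} with $N=X$ and $c=e^{-\lambda}-1$.

Let $\eta_0,\dots,\eta_m$ be the chain \eqref{eq:gate}. For a configuration $\eta$ with any number of particles, let $G_t(\eta)$ be the expectation of $\exp(\lambda\hh_{\eta_m}(Y))$ when the chain starts from $\eta$ at time $t$. For $\eta=\{x_1<\dots<x_N\}$, define $a^t(\eta)\in\mathbb R^N$ by
\begin{equation}\label{eq:a}
\frac{G_t(\eta\setminus\{x_k\})}{G_t(\eta)}=1+c\,a^t_k(\eta).
\end{equation}
At the final time $a^m_k(\eta)=\mathbf 1_{x_k>Y}$. By (a),
\begin{equation}\label{eq:final}
a^m(\eta)\in\mathcal K,\qquad\Phi(a^m(\eta))=\phi(1)\,\hh_\eta(Y).
\end{equation}
Let $\widetilde\PP$ be the law of the chain tilted by $e^{\lambda H}$. Under $\widetilde\PP$ the chain is still Markov, and the probability of the transition $\eta\to\eta'$ at step $t$ is multiplied by $G_t(\eta')/G_{t-1}(\eta)$.

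We prove by downward induction on $t$ that $a^{t-1}(\eta)\in\mathcal K$ for every $N$-particle configuration $\eta$, and that
\begin{equation}\label{eq:step}
\widetilde\E\Bigl[\log\frac{G_t(\eta_t)}{G_{t-1}(\eta)}\Bigr]\le\widetilde\E\bigl[\Phi(a^t(\eta_t))\bigr]-\Phi(a^{t-1}(\eta)),
\end{equation}
where the expectations refer to one tilted step from $\eta_{t-1}=\eta$. There are three cases.

\emph{The gate contains no particle.} It fixes $\eta$ and all subsets of $\eta$. So $a^{t-1}(\eta)=a^t(\eta)$, and both sides of \eqref{eq:step} vanish.

\emph{The gate contains two particles $x_k,x_{k+1}$.} It fixes $\eta$, so the left side of \eqref{eq:step} vanishes. It also fixes $\eta\setminus\{x_j\}$ for $j\ne k,k+1$. It turns $\eta\setminus\{x_k\}$ into $\eta\setminus\{x_{k+1}\}$ with probability $qp_t$, and makes the reverse move with probability $p_t$. Therefore
\[
a^{t-1}(\eta)=(1-p_t)\,a^t(\eta)+p_t\,T_ka^t(\eta).
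\]
By (b) and (c), this vector lies in $\mathcal K$, and the right side of \eqref{eq:step} is nonnegative.

\emph{The gate contains one particle $x_k$.} For $j\ne k$, deleting the $j$-th particle commutes with the gate. Deleting the $k$-th particle gives the same configuration before and after the step, and the gate fixes that configuration. So, for every $j$, the number $G_{t-1}(\eta\setminus\{x_j\})$ is the untilted mean of $G_t$ evaluated at $\eta_t$ with its $j$-th particle deleted. Dividing by $G_{t-1}(\eta)$ gives
\begin{equation}\label{eq:mart}
a^{t-1}(\eta)=\widetilde\E\,a^t(\eta_t)\in\mathcal K .
\end{equation}
For the index $k$, the numerator in \eqref{eq:a} does not change during the step. Hence
\[
\frac{G_t(\eta_t)}{G_{t-1}(\eta)}=\frac{1+c\,a_k^{t-1}(\eta)}{1+c\,a^t_k(\eta_t)} .
\]
By this and \eqref{eq:mart}, the left side of \eqref{eq:step} equals $\widetilde\E\,\phi(a^t_k(\eta_t))-\phi(a_k^{t-1}(\eta))$. So \eqref{eq:step} is Jensen's inequality for the convex function in (b). This completes the induction.

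Let $\psi(\lambda)=\log\E e^{\lambda H}$, so that $\psi'(\lambda)=\widetilde\E H$. Average \eqref{eq:step} under $\widetilde\PP$ and sum over $t$. Using \eqref{eq:final} and $\Phi\ge0$, we obtain
\[
\lambda\psi'(\lambda)-\psi(\lambda)\le\phi(1)\,\psi'(\lambda)=(e^{-\lambda}-1+\lambda)\,\psi'(\lambda).
\]
Equivalently, $\psi(\lambda)/(e^\lambda-1)$ has nonpositive derivative for $\lambda\ne0$. This ratio tends to $\E H$ as $\lambda\to0$. It is thus at most $\E H$ for $\lambda>0$ and at least $\E H$ for $\lambda<0$. In both cases $\psi(\lambda)\le(e^\lambda-1)\E H$. Expanding to second order at $\lambda=0$ gives the variance bound.

(ii) For $|\lambda|\le1$ we have $e^\lambda-1-\lambda\le\lambda^2$, so (i) gives $\E e^{\lambda(H-\E H)}\le e^{n\lambda^2}$. The function $h_{\mu_\sigma}$ interpolates $H/n$ bilinearly. Hence $n\,d(\mu_\sigma,\bar\mu)$ is the maximum of $|H-\E H|$ over $1\le X,Y\le n$, and
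\[
\E\exp\bigl(\lambda n\,d(\mu_\sigma,\bar\mu)\bigr)\le2n^2e^{n\lambda^2},\qquad0\le\lambda\le1 .
\]
Jensen's inequality with $\lambda=\delta_n$ gives the first bound, since $\log(2n^2)\le3\log n$. For the second bound we may assume $s\le1$, and we apply Markov's inequality with $\lambda=s/2$.

(iii) For $q\in(0,1)$, part (i) at $z=q$ and Jensen's inequality give
\begin{equation}\label{eq:annealed}
(1-q)\,\E H\le-\log\E q^H\le\log(1/q)\,\E H .
\end{equation}
By \eqref{eq:dual}, $\E q^H=q^{\widehat H}$, and the claim follows. At $q=1$ the claim is \eqref{eq:dual} itself.
\end{proof}

\subsection{Sharpness}\label{sub:sharp}

\begin{proposition}
There are $c>0$ and a sequence of words, with $q=0$ and all $p_t\in\{\frac12,1\}$, such that $\PP\bigl(d(\mu_{\sigma_n},\nu_n)\ge c\delta_n\bigr)\to1$ for every sequence of deterministic permutons $\nu_n$.
\end{proposition}

\begin{proof}
Take an even $L\sim n^{2/3}$, and put $k=\lfloor n/L\rfloor$ and $R=\lfloor kL/4\rfloor$. Split the first $kL$ positions into $k$ blocks of length $L$. The word has $R$ rounds. In each round we apply a reduced word of the longest element of every block, with all letters retained. This pushes the particles to the right end of each block. We then apply $s_L,s_{2L},\dots,s_{(k-1)L}$, each retained with probability $\frac12$. A retained $s_{lL}$ moves a particle exactly when block $l$ is not empty and block $l+1$ is not full.

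Let $B_l(r)$ count the retained letters $s_{lL}$ in the first $r$ rounds, and set $B_0(r)=B_k(r)=r/2$. By Hoeffding's inequality, with probability tending to one, $|B_l(r)-r/2|<L/4$ for all $l$ and all $r\le R$. We work on this event.

Take $X=jL$ with $k/4\le j\le3k/4$, and let $h_l(r)$ be the height at $lL$ after $r$ rounds. We claim that
\[
h_l(r)\ge f_l(r):=B_l(r)+(j-l)L/2 .
\]
This holds for $r=0$. It holds for $l\in\{0,k\}$ because $R\le L\min(j,k-j)$. Suppose that it holds after round $r$, and let $0<l<k$. If $h_l(r)>f_l(r)$, then the inequality at $l$ survives the next round, since both sides are integers. If $h_l(r)=f_l(r)$, we use that all differences $f_{i-1}(r)-f_i(r)$ lie in $(0,L)$. This gives $h_{l-1}(r)>h_l(r)$ and $h_l(r)-h_{l+1}(r)<L$. So block $l$ is not empty and block $l+1$ is not full, and $h_l$ increases whenever $B_l$ does. The claim follows.

Since also $h_j\le B_j$, we get $H(jL,jL)=B_j(R)$ for all these $j$. The $B_j(R)$ are independent binomial variables, and their number is of order $n^{1/3}$. If $c$ is small and $n$ is large, each of them differs from any prescribed number by at least $c\sqrt{n\log n}$ with probability at least $n^{-1/4}$. The proposition follows.
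\end{proof}

With two blocks, $R\le L$ rounds, and retention probability $\lambda/R$ for $s_L$, the same construction makes $H(L,L)$ binomial with parameters $(R,\lambda/R)$. Letting $R\to\infty$ shows that Theorem~\ref{thm:words}(i) is sharp for every $z$ and every value of the mean.

\section{Hydrodynamics on the quadrant}\label{sec:quad}

In this section $p,q\in(0,1)$, and $\alpha,\beta,\gamma$ are given by \eqref{eq:abc}. We write
\[
\eps=1-q,\qquad\theta=\log(1/q),\qquad U(V,Y)=\E[Q(V,Y)]_q,\qquad W(V,Y)=\E q^{Q(V,Y)},
\]
and $w=1-\gamma u$. For $q\ge\frac12$ we have $\eps\le\theta\le\eps+\eps^2$. So \eqref{eq:annealed} shows that any height $H\le n$, for any word, satisfies
\begin{equation}\label{eq:mean}
\Bigl|\frac{\E H}{n}+\frac1\gamma\log\E q^H\Bigr|\le\eps\qquad(q\ge\tfrac12).
\end{equation}

\subsection{Poissonization}

\begin{lemma}\label{lem:poisson}
Let $q\ge\frac12$ and $\Delta=10\gamma(n^{-1/2}+\eps)$. For integers $0\le V,Y\le n$,
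\[
\bigl|\log W(V,Y)-\log w(V/n,Y/n)\bigr|\le\Delta .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:four} to gate $Y$ of sweep $V$. For $V,Y\ge1$ this gives
\begin{equation}\label{eq:rec}
U(V,Y)=p\,U(V,Y-1)+qp\,U(V-1,Y)+(1-p-qp)\,U(V-1,Y-1).
\end{equation}
Let $\tilde u(x,y)=n^{-1}\E\,U(N_{nx},N'_{qny})$. Under this averaging, the unit shifts in $V$ and $Y$ become $1+n^{-1}\partial_x$ and $1+(qn)^{-1}\partial_y$. So \eqref{eq:rec} and the boundary values of $Q$ turn into
\begin{equation}\label{eq:tel}
\mathcal L\tilde u:=(\partial_x\partial_y+\alpha\partial_x+\beta\partial_y)\tilde u=0,\qquad\tilde u(0,y)=0,\qquad\tilde u(x,0)=\int_0^xe^{-\gamma s}ds .
\end{equation}

The function $u$ solves the same problem. Indeed, $P(x,y)=\PP(N_{\alpha y}\le N'_{\beta x})$ satisfies
\[
\partial_xP=\beta\,\PP(N_{\alpha y}=N'_{\beta x}+1),\qquad\partial_yP=-\alpha\,\PP(N_{\alpha y}=N'_{\beta x}),
\]
and one more differentiation gives $\mathcal LP=0$. Since $u=\int_0^xe^{-\gamma s}P(x-s,y)\,ds$ and $P(0,y)=e^{-\alpha y}$, we get $\mathcal Lu=e^{-\gamma x}(\partial_y+\alpha)P(0,y)=0$. Both $u$ and $\tilde u$ extend to entire functions, and \eqref{eq:tel} determines all Taylor coefficients at the origin. Hence $u=\tilde u$, that is,
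\[
w(x,y)=\E\,W(N_{nx},N'_{qny}).
\]

Take $x=V/n$, $y=Y/n$ and $D=|N_V-V|+|N'_{qY}-Y|$. Since $Q$ is $1$-Lipschitz in each variable,
\[
\frac1{\E e^{\theta D}}\le\E e^{-\theta D}\le\frac{w(x,y)}{W(V,Y)}\le\E e^{\theta D}.
\]
For $a\le n$ and $0<\lambda\le1$ we have $\E e^{\lambda|N_a-a|}\le2e^{n\lambda^2}$. Using this at $\lambda=\max(\theta,n^{-1/2})$, together with Jensen's inequality, gives $\log\E e^{\theta|N_a-a|}\le\theta(2\sqrt n+n\theta)$. Therefore $\log\E e^{\theta D}\le\theta(4\sqrt n+2n\theta+n\eps)\le\Delta$.
\end{proof}

\subsection{The explicit solution for large $\beta$}

Put
\[
\omega=\frac{\log(2+\beta)}{\gamma+\sqrt\beta}.
\]

\begin{lemma}\label{lem:large}
On $[0,1]^2$ we have $0\le-\gamma^{-1}\log w-g_{\gamma/\beta}\le C\omega$.
\end{lemma}

\begin{proof}
Write $g=g_{\gamma/\beta}$. Let $\tau$ be a sum of $N_{\alpha y}$ independent exponential variables of rate $\beta$. Then $\PP(\tau\le s)=\PP(N_{\alpha y}\le N'_{\beta s})$, so \eqref{eq:u} gives
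\begin{equation}\label{eq:tau}
w(x,y)=\E e^{-\gamma(x-\tau)_+}.
\end{equation}
For $0\le\rho<1$,
\[
w\le\E e^{-\gamma\rho(x-\tau)}=\exp\Bigl(-\gamma\rho x+\frac{\alpha\gamma\rho\,y}{\beta-\gamma\rho}\Bigr).
\]
Optimizing over $\rho$ gives $w\le e^{-\gamma g}$, which is the first inequality.

The variable $\tau$ has mean $\alpha y/\beta$ and variance at most $2/\beta$. By Jensen's inequality,
\[
-\gamma^{-1}\log w\le\E(x-\tau)_+\le(x-y)_++\gamma/\beta+\sqrt{2/\beta}.
\]
As $g\ge(x-y)_+$, this proves the second inequality when $\gamma\le\sqrt\beta$.

For $\gamma>\sqrt\beta$ it suffices to show that $w\ge C^{-1}(1+\beta)^{-1/2}e^{-\gamma g}$. We have $\E e^{\gamma\tau}=e^{\gamma y}$, and tilting by $e^{\gamma\tau}$ exchanges $\alpha$ and $\beta$ in the law of $\tau$. So \eqref{eq:tau} becomes
\[
w=\PP(N_{\alpha y}>N'_{\beta x})+e^{-\gamma(x-y)}\,\PP(N_{\beta y}\le N'_{\alpha x}).
\]
The event of equality in the second term contributes
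\begin{equation}\label{eq:bessel}
e^{-\beta x-\alpha y}\sum_{k\ge0}\frac{(\alpha\beta xy)^k}{k!^2}=\PP(N_{\alpha y}=N'_{\beta x}).
\end{equation}
If $\beta x\le\alpha y$, then $g=0$ and $w\ge\PP(N_{\alpha y}\ge N'_{\beta x})\ge\frac12$. If $\beta y\le\alpha x$, then $g=x-y$ and $w\ge\frac12e^{-\gamma(x-y)}$. In the remaining case $\gamma g=(\sqrt{\beta x}-\sqrt{\alpha y})^2$. We then apply to \eqref{eq:bessel} the standard Bessel bound $\sum_ks^{2k}/k!^2\ge C^{-1}(1+s)^{-1/2}e^{2s}$, with $s=\sqrt{\alpha\beta xy}\le\beta$.
\end{proof}

\subsection{Changing $q$ at fixed $p'$}

We use the homogeneous Schur case of Borodin's identity.

\begin{theorem}[{\cite[Example~4.3 and Corollary~4.4]{Bor}}]\label{thm:bor}
Let $V,Y\ge1$. Let $\lambda$ be a random partition with probability proportional to $(1-p')^{|\lambda|}s_\lambda(1^V)s_\lambda(1^Y)$, where $s_\lambda$ is the Schur function. Put $\mathcal X=\mathbb Z_{\ge0}\setminus\{\lambda_i+V-i:1\le i\le V\}$. Then for all $\zeta>0$,
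\[
\E\prod_{i\ge0}\frac1{1+\zeta q^{Q(V,Y)+i}}=\E\prod_{k\in\mathcal X}\frac1{1+\zeta q^k}.
\]
\end{theorem}

The point for us is that the law of $\mathcal X$ depends on $(p,q)$ only through $p'$. The comparison with $\min\mathcal X$ in the next proof is a quantitative form of the one in \cite[Section~5]{Bor}.

\begin{proposition}\label{prop:quad}
For integers $0\le V,Y\le n$,
\[
\bigl|n^{-1}\E Q(V,Y)-g_{p'}(V/n,Y/n)\bigr|\le C(\delta_n+\omega).
\]
\end{proposition}

\begin{proof}
We may assume that $V,Y\ge1$ and that $n$ is so large that $\delta_n\le\frac12$.

We have $1-\gamma/\beta=q(1-p')$. With $z=1-r$, the coefficient of $y$ in \eqref{eq:g} is $z\rho/(1-\rho+z\rho)\in[0,1]$. Replacing $z$ by $qz$ multiplies it by a factor in $[q,1]$. So $|g_{\gamma/\beta}-g_{p'}|\le\eps$. If $\eps\le\delta_n$, the proposition now follows from \eqref{eq:mean} and Lemmas~\ref{lem:poisson} and~\ref{lem:large}.

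To treat larger $\eps$, let $\xi=\min\mathcal X$. Let $\chi$ and $\chi_0$ be independent of everything else, with distribution functions $\prod_{i\ge0}(1+q^{s+i})^{-1}$ and $(1+q^s)^{-1}$. The set $\mathcal X$ contains $\xi$ and is contained in $\xi+\mathbb Z_{\ge0}$. So Theorem~\ref{thm:bor} with $\zeta=q^{-s}$ gives
\[
\PP(\xi-\chi\ge s)\le\PP(Q-\chi\ge s)\le\PP(\xi-\chi_0\ge s),\qquad s\in\mathbb R .
\]
Since $\E\chi_0=0$ and $\PP(\chi>s)\le q^s/\eps$, we obtain, for every $q\in(0,1)$,
\begin{equation}\label{eq:xi}
0\le\E Q-\E\xi\le\E\chi\le\eps^{-1}\log(e/\eps).
\end{equation}

Now let $\eps>\delta_n$. Put $q_*=1-\delta_n$, and choose $p_*\in(0,1)$ so that $(p_*,q_*)$ has the same $p'$ as $(p,q)$. The two models have the same $\E\xi$. By \eqref{eq:xi}, their values of $\E Q$ differ by at most $\delta_n^{-1}\log(e/\delta_n)\le Cn\delta_n$. The case already proved applies to $(p_*,q_*)$, and its value of $\omega$ is at most $\log(2+n)/(n\delta_n)\le C\delta_n$.
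\end{proof}

\section{Couplings and limit shapes}\label{sec:main}

We keep the notation of Section~\ref{sec:quad}. From now until Section~\ref{sec:other}, $H$ is the height function of the staircase.

\subsection{The reflecting boundary}

\begin{proposition}\label{prop:refl}
For $0\le X,Y\le n$,
\begin{equation}\label{eq:refl}
\E q^{H(X,Y)}=W(X,Y)+q^{n-Y}\Bigl(1-W\bigl((X+Y-n)_+,n\bigr)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Fix $X$. For $1\le S\le n$, call $s_{n-S+1}\cdots s_{n-1}$ row $S$ of the staircase; row $1$ is empty. For $0\le Y\le S$, let $K(S,Y)$ be the mean of $[\hh(n-S+Y)]_q$ after row $S$. By \eqref{eq:four}, $K$ satisfies the recurrence \eqref{eq:rec} for $1\le Y<S$. The recurrence determines $K$ from its boundary values
\[
K(S,0)=[(S-n+X)_+]_q,\qquad K(S,S)=0 .
\]

The function $K_1(S,Y)=U((S-n+X)_+,Y)$ satisfies \eqref{eq:rec} for all $S,Y\ge1$. So does $K_2(S,Y)=q^{S-Y}K_1(Y,S)$, because transposition exchanges the coefficients $p$ and $qp$, and the factor $q^{S-Y}$ exchanges them back. Moreover, $K_2(S,0)=0$ and $K_2(S,S)=K_1(S,S)$. Hence $K=K_1-K_2$. Now set $S=n$ and use $q^k=1-\eps[k]_q$.
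\end{proof}

\subsection{Monotone coupling}

For strings with the same length and the same number of particles, write $\eta\preceq\eta'$ if $\hh_\eta\le\hh_{\eta'}$. For random strings, the same symbol means that an ordered coupling exists. The following lemma is a version of \cite[Proposition~2.6]{Agg}. We include a proof.

\begin{lemma}\label{lem:mono}
If $\eta\preceq\eta'$, then $\Sw\eta\preceq\Sw\eta'$.
\end{lemma}

\begin{proof}
By transitivity, assume that $\eta'$ is obtained from $\eta$ by changing one pair $10$ into $01$. After a $1$ is prepended, let this pair occupy positions $j,j+1$. Run gates $1,\dots,j-2$ identically on both strings. Positions $j-1,j,j+1$ then hold $e10$ and $e01$, for some $e\in\{0,1\}$. Gates $j-1$ and $j$ produce the following laws:
\[
\begin{array}{c|ccc}
&100&010&001\\\hline
010&qp&(1-qp)(1-p)&(1-qp)p\\
001&0&qp&1-qp
\end{array}
\qquad
\begin{array}{c|ccc}
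&110&101&011\\\hline
110&1-p&p&0\\
101&(1-p)qp&(1-p)(1-qp)&p
\end{array}
\]
In each table the columns increase for $\preceq$, and the second row dominates the first. So we can keep the strings ordered through these two gates.

The strings now agree beyond position $j+1$, so their restrictions to the positions $\ge j+1$ are nested. The remaining gates act only on these positions, and we couple them so that the restrictions stay nested. This keeps the heights at $i>j$ ordered and does not change the heights at $i\le j$.
\end{proof}

\begin{proposition}\label{prop:cap}
The variables $H=H(X,Y)$ and $Q=Q(X,Y)$ can be coupled so that, with $\overline Q=\min(Q,n-Y)$,
\[
H\le\overline Q\qquad\text{and}\qquad\E\,q^{-(\overline Q-H)}\le2 .
\]
Consequently, $\bigl|\E H-\min(\E Q,n-Y)\bigr|\le\sqrt n+1/\eps$.
\end{proposition}

\begin{proof}
For every string $\eta$ we have $(\Sw\eta,0)\preceq\Sw(\eta,0)$, since the extra gate can only move a particle to the right. Lemma~\ref{lem:mono} and induction on $X$ give $(\Sw^X0^L,0)\preceq\Sw^X0^{L+1}$. Increasing $L$ from $n-X$, we obtain a coupling with $H\le Q$. Also $H\le n-Y$, so $H\le\overline Q$. In this coupling,
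\[
q^H-q^Q\ge q^H-q^{\overline Q}\ge q^{n-Y}\bigl(q^{-(\overline Q-H)}-1\bigr).
\]
By \eqref{eq:refl}, the left side has mean at most $q^{n-Y}$. This proves the first statement.

Jensen's inequality now gives $\E(\overline Q-H)\le(\log2)/\theta\le1/\eps$. By Theorem~\ref{thm:words}(i), $|\E\overline Q-\min(\E Q,n-Y)|\le\sqrt{\Var Q}\le\sqrt n$.
\end{proof}

\subsection{Limit shapes of the staircase}

\begin{proof}[Proof of Theorem~\ref{thm:stair}]
Height functions of permutons are $1$-Lipschitz in each variable. By Theorem~\ref{thm:words}(ii), parts (i) and (ii) therefore reduce to estimates on $n^{-1}\E H(X,Y)$ at the grid points $(x,y)=(X/n,Y/n)$. This mean is continuous in $(p,q)$. The function $g_r$ is continuous in $r\in[0,1]$. By \eqref{eq:tau} we have $w>0$, so \eqref{eq:h} defines a function that is jointly continuous in $(\alpha,\gamma,x,y)$. Thus we may assume $p,q\in(0,1)$ in these estimates.

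(i) First let $q\ge\frac12$. Put $Z=\E q^H$ and
\[
Z'=e^{-\gamma h_{\alpha,\gamma}(x,y)}=w(x,y)+e^{-\gamma(1-y)}\Bigl(1-w\bigl((x+y-1)_+,1\bigr)\Bigr).
\]
We compare this with \eqref{eq:refl} term by term. By Lemma~\ref{lem:poisson}, corresponding values of $W$ and $w$ have ratio in $[e^{-\Delta},e^\Delta]$. They lie in $(0,1]$, so they also differ by at most $\Delta$. Since $n(\theta-\eps)\le\gamma\eps\le\Delta$, we have $q^{n-Y}\le e^{-\gamma(1-y)}\le e^\Delta q^{n-Y}$. Hence
\begin{equation}\label{eq:ZZ}
Z'\le e^\Delta\bigl(Z+\Delta q^{n-Y}\bigr),\qquad Z\le e^\Delta Z'+\Delta q^{n-Y}.
\end{equation}
As $q^{n-Y}\le Z$, it follows that $Z'\le e^{2\Delta}Z$ and $(1-\Delta)Z\le e^\Delta Z'$.

Fix $\alpha,\gamma>0$ for the moment, define $p,q$ by \eqref{eq:abc}, and let $n\to\infty$. Then $\Delta\to0$, so these inequalities and \eqref{eq:mean} show that $h_{\bar\mu}\to h_{\alpha,\gamma}$ uniformly. The set of permutons is compact, so $h_{\alpha,\gamma}$ is the height function of a permuton. By continuity this holds for all $\alpha,\gamma\ge0$.

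In particular $h_{\alpha,\gamma}\le1-y$, which gives $q^{n-Y}\le Z'$ for all $n,p,q$. The second inequality in \eqref{eq:ZZ} now yields $Z\le e^{2\Delta}Z'$. By \eqref{eq:mean},
\[
\bigl|n^{-1}\E H-h_{\alpha,\gamma}(x,y)\bigr|\le\eps+2\Delta/\gamma\le C(n^{-1/2}+\eps).
\]
For $q<\frac12$, part (i) holds because $d\le1$.

(ii) If $\gamma\ge\sqrt\beta$, then $1/(n\eps)=1/\gamma\le C\omega$. The estimate then follows from Propositions~\ref{prop:quad} and~\ref{prop:cap}.

If $\gamma<\sqrt\beta$, then $p'\le\gamma/\beta\le\beta^{-1/2}\le C\omega$. By \eqref{eq:g},
\[
(x-y)_+\le\min(g_{p'},1-y)\le g_{p'}\le(x-y)_++p'.
\]
The same two propositions give $(x-y)_+\le n^{-1}\E H\le n^{-1}\E Q\le g_{p'}+C(\delta_n+\omega)$. So $n^{-1}\E H$ and $\min(g_{p'},1-y)$ are both within $C(\delta_n+\omega)$ of $(x-y)_+$.

(iii) Parts (i) and (ii), with continuity in the parameters, give the stated convergence for $\bar\mu$. The tail bound in Theorem~\ref{thm:words}(ii) and the Borel--Cantelli lemma transfer it to $\mu_{\sigma_n}$. Every parameter sequence has a subsequence of one of the two stated kinds, so there are no other limits.

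For $\alpha=0$, formula \eqref{eq:h} gives $h_{0,\gamma}=\min(x,1-y)$, the height function of $\mu_1^G$. Now let $\alpha>0$ and $h=h_{\alpha,\gamma}$. In the region $x+y<1$ the last term of \eqref{eq:h} vanishes. There $h$ is analytic, and \eqref{eq:tel} becomes
\[
h_{xy}+\alpha(h_x+h_y)+\gamma h_y(1-h_x)=0,\qquad h(x,0)=x,\qquad h(0,y)=0 .
\]
Thus $h=x-\alpha xy+O(xy(x+y))$ near the origin, so $h$ determines $\alpha$. The function $h_y(1-h_x)$ is not identically zero, so the equation then determines $\gamma$.

On the other hand, near the origin the height function of $\mu_r^G$ is $g_r$. It is homogeneous of degree one, so it differs from $h$. Finally, $g_r(x,x)/x=(1-\sqrt{1-r})/(1+\sqrt{1-r})$ determines $r$.
\end{proof}

\begin{remark}\label{rem:var}
Fluctuations of order $\sqrt n$ do occur for the staircase. Take $q=1$, $X=Y=\lfloor n/2\rfloor$ and $n$ large. Since $h_{1,0}(\frac12,\frac12)<\frac12$, Theorem~\ref{thm:stair}(i) shows that $\E H$ changes by at least $n/C$ as $p$ runs over $[1-1/n,1]$. The derivative $\frac{d}{dp}\E H$ is the covariance of $H$ with the number of retained letters, divided by $p(1-p)$. By Cauchy--Schwarz, its absolute value is at most $n\sqrt{\Var H/(p(1-p))}$. Integrating, we find that $\Var H\ge n/C$ for some $p$ in this interval.
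\end{remark}

\section{Other reduced words of the longest element}\label{sec:other}

\subsection{The word}

Let $X+Y=n$ with $X\le Y$, and let $k\ge1$. The \emph{odd--even network} on $Y$ positions has $Y$ layers. They alternately exchange all pairs $\{i,i+1\}$ with $i$ odd and all pairs with $i$ even, and together they form a reduced word of the longest element of $S_Y$ \cite[Section~5.3.4]{Knu}. Our word has three parts.
\begin{enumerate}[(1)]
\item Reverse the first $X$ positions by any reduced word.
\item For $r=1,\dots,X$, apply the \emph{row} $s_{X-r+1}\cdots s_{X-r+Y}$. After row $r$, call position $X-r+i$ \emph{column} $i$, for $1\le i\le Y$. After every $k$-th row, apply the next layer of the odd--even network to the columns.
\item Apply the remaining layers to the columns, which are now the positions $1,\dots,Y$.
\end{enumerate}
When every letter acts, each pair of entries is exchanged exactly once. So this is a reduced word of $w_0$. Parts (1) and (3) do not affect $H(X,Y)$, and we discard them when computing it.

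\subsection{The speed of one particle}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Consider a single particle started at $j\le X$, with parameters $(p,q)$. Let $J$ have the law $\PP(J=l)=(1-p)p^{l-1}$, $l\ge1$. In row $X-j+1$ the particle enters column $J$. In each of the $j-1$ later rows it keeps its column with probability $qp$, and otherwise advances by an independent copy of $J$. Its mean displacement in such a row is
\[
\kappa=\frac{1-qp}{1-p}=\frac1{1-p'}>1 .
\]
In a layer, it moves right with probability $p$ if it is in the left column of a pair, and left with probability $qp$ if it is in the right column. Once it passes column $Y$, it never returns.

Extend this walk to all columns $i\ge1$, by using in each layer all pairs of the appropriate parity except $\{Y,Y+1\}$. Then $\pi_j(Y)$ is the probability that the extended walk ends beyond column $Y$.

Call $k$ rows followed by a layer a \emph{round}. The displacement over $k$ rows is a sum of $k$ i.i.d.\ variables, each of which takes both parities with positive probability. As $k\to\infty$, the parity of this sum becomes uniform and its largest atom tends to zero. Hence, uniformly in the starting column, the mean displacement in a round is
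\[
k\kappa+\tfrac12p(1-q)+o(1).
\]
For the parameters $(p',0)$ the same argument gives $k\kappa+\frac12p'+o(1)$, and $p'>p(1-q)$.

Fix $k$ and numbers $1<v_1<v<v_2$ such that, for every starting column, the first mean is at most $kv_1$, while the infimum of the second exceeds $kv_2$. By continuity, there is $q_1\in(0,1)$ such that the mean for the parameters $(p',q_1)$ also exceeds $kv_2$ for every starting column. Choose $X$ and $Y$ with $Y/X\to v$.

The displacements in a round, and in the incomplete rounds at the two ends, have uniformly bounded exponential moments. So Chernoff's bound gives $c_1>0$ such that, for large $n$,
\begin{align*}
\pi_j(Y)&\le e^{-c_1n}&&\text{for all }j\le X,&&\text{with parameters }(p,q),\\
1-\pi_j(Y)&\le e^{-c_1n}&&\text{for }X-c_1n\le j\le X,&&\text{with parameters }(p',q_1).
\end{align*}
Write $H=H(X,Y)$. For the parameters $(p,q)$, formula \eqref{eq:dual} gives $\PP(H\ge1)\le\E[H]_q\le ne^{-c_1n}$. For the parameters $(p',q_1)$, it gives
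\[
\E q_1^{H}=q_1^X+(1-q_1)\sum_{j=1}^Xq_1^{X-j}\bigl(1-\pi_j(Y)\bigr)\le q_1^X+q_1^{c_1n}+e^{-c_1n}.
\]
By Markov's inequality, in this model $H\ge cn$ with probability tending to one, for some $c>0$.

Finally, run the models $(p',0)$ and $(p',q_1)$ with the same retained letters. The update \eqref{eq:zero} is increasing in the neighboring heights and produces the largest admissible value. So the height function for $(p',0)$ dominates the one for $(p',q_1)$. With probability tending to one, we therefore have $H(X,Y)=0$ for $\sigma_n$ and $H(X,Y)\ge cn$ for $\sigma_n'$.
\end{proof}

\begin{thebibliography}{HKM$^+$13}

\bibitem[Agg20]{Agg} A.~Aggarwal, \emph{Limit shapes and local statistics for the stochastic six-vertex model}, Commun. Math. Phys. \textbf{376} (2020), 681--746.

\bibitem[BS09]{BS} M.~Bal\'azs and T.~Sepp\"al\"ainen, \emph{Fluctuation bounds for the asymmetric simple exclusion process}, ALEA \textbf{6} (2009), 1--24. arXiv:0806.0829.

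\bibitem[BBL09]{BBL} J.~Borcea, P.~Br\"and\'en, and T.~M. Liggett, \emph{Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. \textbf{22} (2009), 521--567.

\bibitem[Bor18]{Bor} A.~Borodin, \emph{Stochastic higher spin six vertex model and Macdonald measures}, J. Math. Phys. \textbf{59} (2018), 023301. arXiv:1608.01553.

\bibitem[BCG16]{BCG} A.~Borodin, I.~Corwin, and V.~Gorin, \emph{Stochastic six-vertex model}, Duke Math. J. \textbf{165} (2016), 563--624.

\bibitem[BG19]{BG} A.~Borodin and V.~Gorin, \emph{A stochastic telegraph equation from the six-vertex model}, Ann. Probab. \textbf{47} (2019), 4137--4194. arXiv:1803.09137.

\bibitem[BLM00]{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{A sharp concentration inequality with applications}, Random Structures Algorithms \textbf{16} (2000), 277--292.

\bibitem[Def24]{Def24} C.~Defant, \emph{Random subwords and pipe dreams}, arXiv:2408.05182 (2024).

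\bibitem[Def25]{Def25} C.~Defant, \emph{Permutons from Demazure products}, arXiv:2505.15630 (2025).

\bibitem[DH26]{DH} H.~Drillick and L.~Haunschmid-Sibitz, \emph{The censored stochastic six-vertex model and parabolic Kazhdan--Lusztig $R$-polynomials}, arXiv:2606.12670 (2026).

\bibitem[HKM$^+$13]{HKMRS} C.~Hoppen, Y.~Kohayakawa, C.~G. Moreira, B.~R\'ath, and R.~M. Sampaio, \emph{Limits of permutation sequences}, J. Combin. Theory Ser. B \textbf{103} (2013), 93--113.

\bibitem[KM72]{KM} V.~Klee and G.~J. Minty, \emph{How good is the simplex algorithm?}, Inequalities III, Academic Press, 1972, 159--175.

\bibitem[Knu98]{Knu} D.~E. Knuth, \emph{The Art of Computer Programming, Vol.~3: Sorting and Searching}, 2nd ed., Addison-Wesley, 1998.

\bibitem[MPPY24]{MPPY} A.~H. Morales, G.~Panova, L.~Petrov, and D.~Yeliussizov, \emph{Grothendieck shenanigans: Permutons from pipe dreams via integrable probability}, arXiv:2407.21653 (2024).

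\bibitem[Sch97]{Sch} G.~M. Sch\"utz, \emph{Duality relations for asymmetric exclusion processes}, J. Stat. Phys. \textbf{86} (1997), 1265--1287.

\bibitem[Tik26]{Tik} M.~Tikhonov, \emph{Random permutations from $q$-Demazure products}, arXiv:2604.06532 (2026).

\end{thebibliography}

\end{document}
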